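\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\Ein}{\mathcal E^{\mathrm{in}}}
\newcommand{\Ehat}{\widehat{\mathcal E}}
\newcommand{\Ebar}{\overline{\mathcal E}}

\title[Heat kernel bound on long range percolation clusters]
{A Short Proof of the Heat Kernel Upper Bound on Long Range Percolation Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Crawford and Sly on supercritical long
range percolation in $\Z^d$ with exponent $s\in(d,(d+2)\wedge 2d)$. It states
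that the heat kernel of simple random walk on the infinite cluster is at most
$t^{-d/(s-d)}$ times a power of $\log t$, after a random time whose tail decays
faster than any power. Nearest neighbor edges need not be present. The main
step compares a random Dirichlet form with its mean by the matrix Chernoff
inequality. The only input from percolation theory is Biskup's estimate for the
largest cluster in a box.
\end{abstract}

\maketitle

\section{Introduction}

A random walk in a random environment is often expected to spread, over long
times, at the same rate as the walk in the averaged environment. Heat kernel
bounds make this quantitative, and they are a standard step towards scaling
limits. For supercritical nearest neighbor percolation on $\Z^d$, such bounds
are due to Mathieu and Remy \cite{MR} and Barlow \cite{Barlow}. Quenched
invariance principles followed in the work of Sidoravicius and Sznitman
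\cite{SidSzn}, Berger and Biskup \cite{BB}, and Mathieu and Piatnitski \cite{MP}.

Our subject is long range percolation (LRP), where each pair of vertices
$x,y\in\Z^d$ is joined by an open edge, independently, with a probability
$p_{x,y}$ of order $|x-y|^{-s}$. Berger \cite{Berger} studied transience and
recurrence for this model, and Biskup \cite{Biskup} studied graph distances.
Benjamini, Berger and Yadin \cite{BBY} estimated the mixing time on the cycle
when all nearest neighbor edges are open.

Crawford and Sly \cite{CS} proved a heat kernel upper bound on the infinite
cluster with no assumption on nearest neighbor edges. They used it in
\cite{CS2} to obtain a stable scaling limit for $s\in(d,d+1)$. Can, Croydon and
Kumagai \cite{CCK} proved lower bounds that match it up to logarithms, and
Berger and Tokushige \cite{BT} returned to the scaling limit. Both papers quote
the upper bound from \cite{CS}, and Mitsche and Scali \cite{MS} have recently
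adapted the allocation scheme of \cite{CS} to the diffusive regime. We know of
no proof of the bound other than the original one. The purpose of this paper is
to give a simpler one.

\subsection{Statement of Main Result}

A walk with jump rates $p_{x,y}$ is attracted to a stable law of index $s-d$
when $d<s<d+2$. This suggests the decay $t^{-d/(s-d)}$ for the walk on the
cluster.

Let $\mu$ be the law of the configuration $\omega=(\omega_{x,y})$, where
$\omega_{x,y}=1$ if the edge $\{x,y\}$ is open and $\omega_{x,y}=0$ otherwise.
Write $\deg(y)$ for the degree of $y$ in $\omega$, and $\CC^\infty$ for the set
of vertices whose cluster is infinite. The probabilities $p_{x,y}$ are
\emph{percolating} if $\mu(0\in\CC^\infty)>0$. Let $P_t(x,y)$ be the transition
probability of the continuous time simple random walk on $\omega$, with holding
times of mean one. A walk started at an isolated vertex stays there.

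\begin{maintheorem}\label{T:main}
Let $d\ge1$ and $d<s<2d$. Suppose that the $p_{x,y}$ are translation invariant
and percolating, and that for some $\beta,L>0$,
\begin{equation}\label{E:p}
p_{x,y}=1-e^{-\beta|x-y|^{-s}}\qquad\text{whenever }|x-y|\ge L .
\end{equation}
Then there are deterministic constants $C_1,c_1,\delta>0$, an event $\Omega_1$
with $\mu(\Omega_1)=1$, and random variables $T_x$ with the following
properties. On $\Omega_1$, we have $T_x<\infty$ exactly when $x\in\CC^\infty$,
and for all $x,y\in\CC^\infty$,
\begin{equation}\label{E:main}
P_t(x,y)\le C_1\deg(y)\,t^{-d/(s-d)}\log^\delta t
\qquad\text{for }t\ge T_x\vee T_y .
\end{equation}
Moreover,
\begin{equation}\label{E:tail}
\mu(T_x>k\mid T_x<\infty)\le C_1e^{-c_1\log^2k}\qquad\text{for }k\ge1 .
\end{equation}
The bound \eqref{E:main} also holds for the discrete time walk.
\end{maintheorem}

This contains \cite[Theorem 1]{CS}. The range considered there is
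$d<s<(d+2)\wedge2d$, and \eqref{E:tail} gives their tail bound
$C(\eta)k^{-\eta}$ for every $\eta>0$. The proof yields the explicit exponent
\begin{equation}\label{E:delta}
\delta=\frac{32\,ds}{(s-d)(2d-s)}+\frac{2d}{s-d},
\end{equation}
which we have not tried to optimize. We do not remove the logarithm, and we do
not reprove the separate results of \cite{CS} on the diameter and spectral gap
of the largest component of a box.

\subsection{Proof Outline}

Crawford and Sly partition the largest cluster of a big box into connected sets
with controlled volume, diameter and spectral gap. Their construction has five
length scales. It uses a polylogarithmic diameter bound, a branching process
comparison, the mixing time of the Erd\H{o}s--R\'enyi graph, and
multicommodity flows. We keep their starting point, the \emph{core} formed by
the largest clusters of blocks of polylogarithmic side $\ell$. We also keep
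their observation that a large connected set is very likely to have an edge to
the core. The rest is replaced by three steps.

First, given the edges inside blocks, the Dirichlet form of the core is a sum
of independent forms of rank one and a fixed form. Its mean satisfies the
Poincar\'e inequality that we want, for the simple reason that every pair of
distant vertices contributes to it. If we give the edges inside blocks an extra
polylogarithmic weight, all effective resistances in the mean network become
$O(\ell^{s-2d})$. The matrix Chernoff inequality then shows that the random
form is at least half of its mean. This mechanism comes from spectral
sparsification. Sampling according to effective resistance is due to Spielman
and Srivastava \cite{SpSr}, and increasing the weight of a fixed subgraph
before sampling is a device of Koutis, Miller and Peng \cite{KMP}. Oliveira
\cite{Oliveira} applied matrix concentration to graphs with independent edges.

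Second, we take a maximal family of disjoint connected sets of size $\ell^d$
outside the core. Each of them is very likely to have an edge to the core, and
by maximality all the remaining components are smaller than $\ell^d$. So the
whole infinite cluster is reached from the core in two layers of small sets.

Third, we put every vertex at which something fails into an exceptional set
$B$, and we carry $B$ as an error term in a Nash inequality. Deriving such an
inequality from Poincar\'e inequalities on boxes is classical; compare
\cite{Barlow,CS}. Averaging over the starting point controls the error term, so
no estimate on the displacement of the walk is needed.

Section \ref{S:graph} proves the Nash inequality. Section \ref{S:HK} turns an
inequality of this kind into a heat kernel estimate on any graph. Section
\ref{S:proof} completes the proof of Theorem \ref{T:main}.

\section{Graph Structure}\label{S:graph}

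From now on we assume the hypotheses of Theorem \ref{T:main} and put
\[
\alpha=s-d,\qquad \kappa=2d-s .
\]
Both numbers lie in $(0,d)$. The letters $c,C$ denote positive constants that
depend only on $(p_{x,y})$ and may change from line to line. Since
$\sum_yp_{0,y}<\infty$, all degrees are almost surely finite, and we work on
this event. A set of vertices is \emph{connected} if it is connected by open
edges with both endpoints in the set.

For $f:\Z^d\to\R$ and $S\subset\Z^d$, let
\[
\EE_S(f)=\sum_{\{x,y\}\subset S}\omega_{x,y}(f(x)-f(y))^2,\qquad
\|f\|_S^2=\sum_{y\in S}\deg(y)f(y)^2,\qquad
|f|_1=\sum_{y}|f(y)| .
\]
We omit $S$ when it is the whole vertex set. By the Cauchy--Schwarz inequality,
if $\gamma$ is a self-avoiding path from $x$ to $y$ with at most $r$ edges, then
\begin{equation}\label{E:path}
(f(x)-f(y))^2\le r\sum_{\{u,v\}\in\gamma}(f(u)-f(v))^2 .
\end{equation}

The goal of this section is the following statement.

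\begin{theorem}\label{T:nash}
There is $\ell_0$ such that, whenever $n\ge\ell\ge\ell_0$ are powers of $3$,
there is a random set $B=B(\omega)\subset\Z^d$ with the following properties.
\begin{enumerate}
\item For every $y\in\Z^d$, we have $\mu(y\in B)\le Cn^de^{-c\ell^{\kappa/2}}$.
\item Every function $f$ that vanishes outside $\CC^\infty$ satisfies
\begin{equation}\label{E:nash}
\|f\|^2\le\ell^{8d}\bigl(n^\alpha\EE(f)+n^{-d}|f|_1^2+\|f\|_B^2\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

For the rest of the section, $n\ge\ell$ are fixed powers of $3$ and $\ell$ is
large.

\subsection{Step 1: The Core}

We quote two results. The first is also the starting point of \cite{CS}. The
second is a general fact about random matrices.

\begin{theorem}[Biskup {\cite[Theorem 3.2]{Biskup}}]\label{T:biskup}
Let $(p_{x,y})$ be translation invariant and percolating, and suppose that
$\liminf_{|x|\to\infty}|x|^sp_{0,x}>0$ for some $s\in(d,2d)$. For each
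$s'\in(s,2d)$ there is $\rho_0\in(0,1]$ such that, for all large $m$, a cube of
side $m$ contains a connected set of at least $\rho_0m^d$ vertices with
probability at least $1-e^{-\rho_0m^{2d-s'}}$.
\end{theorem}

\begin{theorem}[Matrix Chernoff inequality, Tropp {\cite[Theorem 1.1]{Tropp}}]
\label{T:chernoff}
Let $X_1,\dots,X_k$ be independent random positive semidefinite $N\times N$
matrices, each of operator norm at most $R$, with $\sum_i\E X_i=I$. Then the
smallest eigenvalue of $\sum_iX_i$ exceeds $1/2$ with probability at least
$1-N(2/e)^{1/(2R)}$.
\end{theorem}

A \emph{triadic cube} of side $m=3^j$ is a set $mz+\{0,\dots,m-1\}^d$ with
$z\in\Z^d$. Those of side $\ell$ are called \emph{blocks}, and those of side
$n$ are called \emph{boxes}. For a block $b$, let $b^\circ$ be the cube of side
$\ell/3$ at its center.

Apply Theorem \ref{T:biskup} with $s'=s+\kappa/2$, and put $\rho=3^{-d}\rho_0$.
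Call $b$ \emph{good} if $b^\circ$ contains a connected set of at least
$\rho\ell^d$ vertices. Then
\begin{equation}\label{E:block}
\mu(b\text{ is not good})\le e^{-c\ell^{\kappa/2}} .
\end{equation}
If $b$ is good, let $K_b$ be the largest connected subset of $b^\circ$, with
ties broken by a fixed rule. Otherwise let $K_b=b^\circ$. The \emph{core} is
$K=\bigcup_bK_b$. It is measurable with respect to the $\sigma$-algebra $\FF$
generated by the edges whose endpoints lie in a common block. Taking
$\ell\ge3L$ and using \eqref{E:p}, we have for \emph{every} block $b$
\begin{equation}\label{E:core}
|K_b|\ge\rho\ell^d,\qquad\text{and}\qquad
p_{x,y}\ge c|x-y|^{-s}\quad\text{for }x\in K_b,\ y\notin b .
\end{equation}

\begin{lemma}\label{L:box}
There is a constant $C_2$ such that, for each box $Q$, with probability at
least $1-Cn^de^{-c\ell^{\kappa/2}}$, all functions $f$ satisfy
\begin{equation}\label{E:box}
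\sum_{x\in K\cap Q}f(x)^2\le
C_2\,\ell^{2d}n^\alpha\EE_Q(f)+C_2\,n^{-d}\Bigl(\sum_{x\in Q}|f(x)|\Bigr)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Condition on $\FF$. By \eqref{E:block} and a union bound, we may assume that
every block in $Q$ is good. Let $\Pi$ be the set of unordered pairs of vertices
of $K\cap Q$ that lie in different blocks. The variables $\omega_{x,y}$ with
$\{x,y\}\in\Pi$ are still independent, with means $p_{x,y}$. Put
$\Ein=\sum_{b\subset Q}\EE_{K_b}$, and define a random form and its conditional
mean by
\begin{align*}
\Ehat(f)&=\ell^{2d}\Ein(f)+\sum_{\{x,y\}\in\Pi}\omega_{x,y}(f(x)-f(y))^2,\\
\Ebar(f)&=\ell^{2d}\Ein(f)+\sum_{\{x,y\}\in\Pi}p_{x,y}(f(x)-f(y))^2 .
\end{align*}

\emph{The mean form.} For $b\subset Q$, the set $K_b$ is connected and has at
most $\ell^d$ vertices. So \eqref{E:path} gives
\begin{equation}\label{E:inblock}
(f(x)-f(y))^2\le\ell^d\EE_{K_b}(f)\le\ell^{-d}\Ebar(f)
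\qquad\text{for }x,y\in K_b .
\end{equation}
Let $U\subset Q$ be a triadic cube of side $m\ge\ell$. We bound pairs in the
same block by the first inequality in \eqref{E:inblock}, and pairs in different
blocks by \eqref{E:core}. Since $\ell^d\le m^s$, this gives
\begin{equation}\label{E:pairs}
\sum_{x,y\in K\cap U}(f(x)-f(y))^2
\le\ell^{3d}\Ein(f)+Cm^s\!\!\sum_{\{x,y\}\in\Pi}\!\!p_{x,y}(f(x)-f(y))^2
\le Cm^s\,\Ebar(f).
\end{equation}

Write $f_U$ for the average of $f$ over $K\cap U$, a set of at least $\rho m^d$
vertices. If $U\ne Q$, let $U'$ be the triadic cube of side $3m$ containing
$U$. Then $f_U-f_{U'}$ is the average of $f(x)-f(y)$ over $x\in K\cap U$ and
$y\in K\cap U'$. Jensen's inequality and \eqref{E:pairs} for $U'$ give
\[
(f_U-f_{U'})^2\le Cm^{s-2d}\,\Ebar(f)=Cm^{-\kappa}\,\Ebar(f).
\]
Now take $x\in K\cap Q$. We pass from $f(x)$ to the average in its block by
\eqref{E:inblock}, and then through the triadic cubes containing $x$ up to $Q$.
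Because $0<\kappa<d$,
\begin{equation}\label{E:osc}
|f(x)-f_Q|\le\Bigl(\ell^{-d/2}+C\sum_{j\ge0}(3^j\ell)^{-\kappa/2}\Bigr)\Ebar(f)^{1/2}
\le C\ell^{-\kappa/2}\,\Ebar(f)^{1/2}.
\end{equation}

\emph{Comparison with the mean.} By \eqref{E:osc}, $\Ebar$ is positive definite
on the space of functions $f:K\cap Q\to\R$ with $f_Q=0$. This space has
dimension less than $n^d$. Represent quadratic forms on it as matrices in a
basis that is orthonormal for $\Ebar$, so that $\Ehat$ has mean $I$.

The form $\Ehat$ is a sum of independent nonnegative forms: the terms
$\omega_{x,y}(f(x)-f(y))^2$ with $\{x,y\}\in\Pi$, and $\ell^d$ copies of the
nonrandom form $\ell^d\Ein$. Each term of the first kind is at most
$C\ell^{-\kappa}\Ebar$ by \eqref{E:osc}. Each term of the second kind is at
most $\ell^{-d}\Ebar$ by definition. Thus Theorem \ref{T:chernoff} applies with
$R=C\ell^{-\kappa}$. With conditional probability at least
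$1-n^de^{-c\ell^\kappa}$, we obtain
\[
\Ebar(f)\le2\Ehat(f)\le2\ell^{2d}\EE_Q(f)
\]
whenever $f_Q=0$, and hence for all $f$, since adding a constant changes none
of these forms. On this event, \eqref{E:box} follows from \eqref{E:pairs} with
$U=Q$, the bound $|K\cap Q|\ge\rho n^d$, and the identity
\[
\sum_{x\in K\cap Q}f(x)^2
=\frac1{2|K\cap Q|}\sum_{x,y\in K\cap Q}(f(x)-f(y))^2+|K\cap Q|\,f_Q^2 .\qedhere
\]
\end{proof}

\subsection{Step 2: Attaching the Other Vertices to the Core}

Put $r=\ell^d$, and fix a deterministic enumeration of the $r$-element subsets
of $\Z^d$. Go through this list in order, and keep a set if it is connected,
disjoint from $K$, and disjoint from all the sets kept earlier. Call the kept
sets \emph{pieces}, and let $K'$ be the union of $K$ and all the pieces. A piece
is \emph{attached} if an open edge joins it to $K$.

\begin{lemma}\label{L:pieces}
Every connected set disjoint from $K'$ has fewer than $r$ vertices. For each
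$y\in\Z^d$, the probability that $y$ lies in an unattached piece is at most
$e^{-c\ell^\kappa}$.
\end{lemma}

\begin{proof}
A connected set with at least $r$ vertices has a connected subset with exactly
$r$ vertices. If that subset were disjoint from $K'$, it would have been kept,
which is a contradiction.

For the second claim, reveal $\FF$, and then all edges with both endpoints
outside $K$. This determines the pieces. The edges that join a vertex of $K$ to
a vertex of a different block are not revealed, so they remain independent with
their original probabilities. Suppose that $y$ lies in a piece $D$. For each
$u\in D$, choose a block $b(u)$ adjacent to the block containing $u$. By
\eqref{E:core}, there are at least $r\cdot\rho\ell^d=\rho\ell^{2d}$ distinct
pairs $\{u,z\}$ with $u\in D$ and $z\in K_{b(u)}$. Each is unrevealed and is
open with probability at least $c\ell^{-s}$. So all of them are closed with
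conditional probability at most $e^{-c\ell^{2d-s}}$.
\end{proof}

The next lemma is deterministic. We will use it once for the attached pieces
and once for the components that are left over.

\begin{lemma}\label{L:extend}
Let $S\subset\Z^d$, and let $\DD$ be a family of disjoint connected subsets of
$\Z^d\setminus S$. Suppose that each of them has at most $r$ vertices and is
joined to $S$ by an open edge. Then, for every $f$,
\[
\sum_{D\in\DD}\sum_{y\in D}f(y)^2\le2r\|f\|_S^2+2r^2\EE(f).
\]
\end{lemma}

\begin{proof}
For each $D$, choose an open edge $e_D$ from $D$ to a vertex $z_D\in S$. Let
$\EE_D^+(f)$ be $\EE_D(f)$ plus the term of $\EE(f)$ that belongs to $e_D$.
Every $y\in D$ is joined to $z_D$ by a path of at most $r$ edges, made of open
edges inside $D$ and the edge $e_D$. By \eqref{E:path},
\[
f(y)^2\le2f(z_D)^2+2r\EE_D^+(f).
\]
Sum over the at most $r$ vertices of $D$, and then over $D$. No edge is used by
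two different sets, and each $z\in S$ occurs as $z_D$ at most $\deg(z)$ times.
\end{proof}

\subsection{Step 3: Assembling the Nash Inequality}

\begin{proof}[Proof of Theorem \ref{T:nash}]
Let $B$ consist of the vertices that lie in a box where \eqref{E:box} fails for
some $f$, or lie in an unattached piece, or have degree greater than $r$. By
independence, $\E e^{\deg(y)}\le\exp((e-1)\sum_zp_{0,z})<\infty$, so
$\mu(\deg(y)>r)\le Ce^{-r}$. Together with Lemmas \ref{L:box} and
\ref{L:pieces}, this proves (1).

For (2), write $\Phi=n^\alpha\EE(f)+n^{-d}|f|_1^2+\|f\|_B^2$. Degrees outside
$B$ are at most $r$, so for every set $S$,
\begin{equation}\label{E:deg}
\|f\|_S^2\le\|f\|_B^2+r\sum_{y\in S\setminus B}f(y)^2 .
\end{equation}
We use this three times.

For $S=K$, sum \eqref{E:box} over the boxes in which it holds. These boxes are
disjoint and cover $K\setminus B$, so
\[
\|f\|_K^2\le Cr^3\Phi .
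\]
For $S=K'\setminus K$, the set $S\setminus B$ is covered by the attached
pieces. Lemma \ref{L:extend}, applied to these pieces and the set $K$, gives
\[
\|f\|_{K'\setminus K}^2\le\|f\|_B^2+2r^2\|f\|_K^2+2r^3\EE(f)\le Cr^5\Phi .
\]
Finally, take $S=\CC^\infty\setminus K'$. Each component of $S$ has fewer than
$r$ vertices, by Lemma \ref{L:pieces}. It lies in an infinite cluster, so an
open edge leaves it, and this edge must end in $K'$. Lemma \ref{L:extend},
applied to these components and the set $K'$, gives
\[
\|f\|_{\CC^\infty\setminus K'}^2\le\|f\|_B^2+2r^2\|f\|_{K'}^2+2r^3\EE(f)
\le Cr^7\Phi .
\]
Since $f$ vanishes outside $\CC^\infty$, the three bounds add up to
$\|f\|^2\le Cr^7\Phi$. For large $\ell$, this is at most $r^8\Phi=\ell^{8d}\Phi$.
\end{proof}

\section{A Deterministic Heat Kernel Estimate}\label{S:HK}

In this section $G$ is any locally finite graph without isolated vertices, and
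$\EE(f)$, $\|f\|_S$ and $|f|_1$ are defined on $G$ as above. The transition
operator $P$ of the discrete time walk is a self-adjoint contraction on
$\ell^2(G,\deg)$. We have $\EE(f)=\langle f,(I-P)f\rangle$, and the continuous
time semigroup is $P_t=e^{-t(I-P)}$. Put
\[
g_x=\frac{\mathbf 1_{\{x\}}}{\deg(x)},\qquad
\psi_x(t)=\|P_tg_x\|^2=\frac{P_{2t}(x,x)}{\deg(x)} .
\]

\begin{lemma}\label{L:HK}
Suppose that a set of vertices $B$ and numbers $\tau,\sigma,M>0$ satisfy
\[
\|f\|^2\le\tau\EE(f)+\sigma|f|_1^2+M\|f\|_B^2
\qquad\text{for all }f\in\ell^2(G,\deg).
\]
Then, for every vertex $x$ and every $t>0$,
\[
\psi_x(t)\le4\tau e^{-t/\tau}+2\sigma+2M\sum_{y\in B}P_t(y,x).
\]
\end{lemma}

\begin{proof}
Take $f=P_tg_x$. Then $f(y)=P_t(y,x)/\deg(x)\le P_t(y,x)$, and reversibility
gives $\deg(y)f(y)=P_t(x,y)\le1$. Hence
\[
|f|_1\le\sum_yP_t(x,y)=1,\qquad \|f\|_B^2\le\sum_{y\in B}P_t(y,x).
\]
For $0\le\lambda\le2$, considering $\lambda\le1/(2\tau)$ and
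$\lambda>1/(2\tau)$ separately shows that
\[
\tau\lambda e^{-2t\lambda}\le\tfrac12e^{-2t\lambda}+2\tau e^{-t/\tau}.
\]
Integrate this against the spectral measure of $I-P$ at $g_x$, which is carried
by $[0,2]$ and has mass $\|g_x\|^2\le1$. The result is
$\tau\EE(f)\le\frac12\|f\|^2+2\tau e^{-t/\tau}$. Insert these three bounds in
the hypothesis, and move $\frac12\|f\|^2$ to the left side.
\end{proof}

The passage to off-diagonal bounds and to discrete time is standard. We include
it for completeness.

\begin{lemma}\label{L:off}
If $j\ge2$ and $t\ge4j$, with $j$ an integer, then
$P_t(x,y)\le4\deg(y)\sqrt{\psi_x(j)\psi_y(j)}$. For integer $t$, the same bound
holds for the discrete time kernel $P^t(x,y)$.
\end{lemma}

\begin{proof}
Since $P_{t-2j}$ is a contraction,
\[
P_t(x,y)/\deg(y)=\langle P_jg_x,P_{t-2j}P_jg_y\rangle\le\sqrt{\psi_x(j)\psi_y(j)} .
\]
In the same way, $P^t(x,y)/\deg(y)\le\|P^{2j}g_x\|\,\|P^{2j}g_y\|$. So it
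suffices to show that $\|P^{2j}g_x\|^2\le4\psi_x(j)$.

The numbers $u_k=P^k(x,x)/\deg(x)$ are nonnegative, and $u_{2k}=\|P^kg_x\|^2$
is nonincreasing in $k$. Also $\psi_x(j)=\E u_\xi$, where $\xi$ is Poisson with
mean $2j$. The variable $\xi$ is even with probability at least $1/2$. By
Chebyshev's inequality, it exceeds $4j$ with probability at most
$1/(2j)\le1/4$. Therefore $\psi_x(j)\ge u_{4j}/4$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We return to LRP. Theorem \ref{T:nash} verifies the hypothesis of Lemma
\ref{L:HK} on $\CC^\infty$. It remains to bound the sum over $B$ and to choose
the two scales.

\subsection{Averaging over the Starting Point}

If $B$ were a translation equivariant function of $\omega$, the mass transport
principle (see \cite{BLPS}) would give the mean of this sum exactly. Our set
$B$ depends on a grid and on an enumeration, so we use the following
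substitute.

\begin{lemma}\label{L:avg}
Let $B$ be a random set with $\mu(y\in B)\le\varepsilon$ for all $y\in\Z^d$.
Fix $t>0$ and put $Z_x=\sum_{y\in B}P_t(y,x)$. Then
$\inf_{x}\E Z_x\le\varepsilon$.
\end{lemma}

\begin{proof}
By translation invariance, $\E P_t(y,x)=a(x-y)$, where $a$ is a probability
distribution on $\Z^d$. Let $\Lambda$ be a cube, and sum $Z_x$ over
$x\in\Lambda$. Each $y\in B\cap\Lambda$ contributes at most one. For
$y\notin\Lambda$, drop the condition $y\in B$. This gives
\[
\frac1{|\Lambda|}\sum_{x\in\Lambda}\E Z_x
\le\varepsilon+\frac1{|\Lambda|}\sum_{x\in\Lambda}\sum_{y\notin\Lambda}a(x-y)
=\varepsilon+\sum_za(z)\frac{|\Lambda\setminus(\Lambda+z)|}{|\Lambda|}.
\]
As the side of $\Lambda$ tends to infinity, the last sum tends to zero by
dominated convergence.
\end{proof}

\subsection{The Upper Bound}

Let $t\ge t_0$, where $t_0\ge2$ is a large integer constant. Take $\ell$ to be
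the smallest power of $3$ with $\ell^{\kappa/2}\ge\log^2t$. Then take $n$ to be
the largest power of $3$ with
\[
\tau:=\ell^{8d}n^\alpha\le t/\log^2t .
\]
Thus $\ell\le3\log^{4/\kappa}t$ and $(3n)^\alpha>t/(\ell^{8d}\log^2t)$, and
$\ell_0\le\ell\le n\le t^{1/\alpha}$ if $t_0$ is large enough. Since
$1+d/\alpha=s/\alpha$, there is a constant $C_3$ such that
\begin{equation}\label{E:scales}
4\tau e^{-t/\tau}+4\ell^{8d}n^{-d}
\le4te^{-\log^2t}+C\ell^{8ds/\alpha}\Bigl(\frac{\log^2t}{t}\Bigr)^{d/\alpha}
\le C_3\,t^{-d/\alpha}\log^\delta t,
\end{equation}
with $\delta$ as in \eqref{E:delta}. Consider the events
\[
A_x(t)=\bigl\{x\in\CC^\infty,\ \psi_x(t)>C_3\,t^{-d/\alpha}\log^\delta t\bigr\}.
\]

Let $B$ be the set given by Theorem \ref{T:nash}, and define $Z_x$ as in Lemma
\ref{L:avg}. Lemma \ref{L:HK} applies to the graph $\CC^\infty$, with
$\sigma=\ell^{8d}n^{-d}$ and $M=\ell^{8d}$. It gives
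\[
\psi_x(t)\le4\tau e^{-t/\tau}+2\ell^{8d}(n^{-d}+Z_x)
\qquad\text{for }x\in\CC^\infty .
\]
By \eqref{E:scales}, the event $A_x(t)$ forces $Z_x>n^{-d}$. So Markov's
inequality gives $\mu(A_x(t))\le n^d\,\E Z_x$. The event $A_x(t)$ makes no
reference to $B$, and by translation invariance its probability is the same for
all $x$. We may therefore take the infimum over $x$ on the right side. Lemma
\ref{L:avg} and Theorem \ref{T:nash}(1) yield, for every $x$,
\begin{equation}\label{E:onetime}
\mu(A_x(t))\le Cn^{2d}e^{-c\ell^{\kappa/2}}\le Ce^{-c\log^2t}.
\end{equation}

Let $J_x$ be the least integer $k\ge t_0$ such that $A_x(j)$ fails for all
integers $j\ge k$, with $J_x=\infty$ if there is none. Summing
\eqref{E:onetime} over $j\ge k$ gives
\begin{equation}\label{E:J}
\mu(J_x>k)\le Ce^{-c\log^2k}.
\end{equation}
Let $\Omega_1$ be the event that all degrees and all $J_x$ are finite, so that
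$\mu(\Omega_1)=1$. Put $T_x=4J_x$ if $x\in\CC^\infty$, and $T_x=\infty$
otherwise. Since $\mu(T_x<\infty)=\mu(0\in\CC^\infty)>0$, the tail bound
\eqref{E:tail} follows from \eqref{E:J}.

Finally, let $\omega\in\Omega_1$, $x,y\in\CC^\infty$ and $t\ge T_x\vee T_y$.
The integer $j=\lfloor t/4\rfloor$ satisfies $j\ge J_x\vee J_y$ and
$t/8\le j\le t$. By Lemma \ref{L:off}, in continuous or discrete time,
\[
P_t(x,y)\le4C_3\deg(y)\,j^{-d/\alpha}\log^\delta j
\le C_1\deg(y)\,t^{-d/(s-d)}\log^\delta t .
\]
This is \eqref{E:main}, and the proof is complete. \qed

\end{document}
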